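\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parrafo}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dn}{^{\downarrow}}

\title{Embedded desingularization in characteristic zero,\\
one blow-up at a time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of equivariant embedded
desingularization, by blow-ups along smooth centers, over fields of
characteristic zero. Each center is determined by the current ideal and the
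ordered list of exceptional hypersurfaces, and each blow-up lowers an
invariant in a well-ordered set. The proof uses no record of earlier steps,
no test sequences, no homogenized ideals and no \'etale neighborhoods.
\end{abstract}

\section*{Introduction.}

Hironaka proved that, in characteristic zero, a reduced subscheme of a smooth
scheme can be made regular by blow-ups along smooth centers \cite{Hi}.
Algorithms which prescribe the centers were given in \cite{Vi}, \cite{BM97}
and \cite{EV98}. Encinas and Villamayor \cite{EV01} then observed that the
Hilbert--Samuel function is not needed: one may run an algorithm of resolution
of basic objects on the ideal of the subscheme, and stop at the right moment.
Their paper takes that algorithm as given. The simplest complete proofs known
to us are those of W{\l}odarczyk \cite{Wl05}, Koll\'ar \cite{Ko}, and
Bierstone and Milman \cite{BM08}.

These proofs restrict to local hypersurfaces and use induction on the
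dimension, with an inductive statement about an entire sequence of blow-ups.
This has two costs. One must remember which exceptional divisors were present
when the order last dropped, since the hypersurface need not be transversal to
them. One must also show that the sequences obtained from different
hypersurfaces agree. This is done with test sequences of blow-ups (Hironaka's
trick), or with homogenized ideals and \'etale automorphisms.

Here we prove the theorem of \cite{EV01}, algorithm included, by an induction
which concerns a \emph{single} blow-up (Theorem~\ref{Step}). Two observations
make this possible.

The first is that the record of old divisors can be replaced by one integer,
read off from the present data. Let $H_1,\dots,H_r$ be the exceptional
hypersurfaces, and let $\nu$ be the maximal order of the non-monomial part of
the ideal. Take the least $t$ for which the order $\nu$ is detected by
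derivations tangent to $H_{t+1},\dots,H_r$. If $t=0$ there are hypersurfaces
of maximal contact transversal to all the $H_i$; if $t>0$ we restrict to $H_t$
instead. One standard formula shows that $(\nu,t)$ does not increase.

The second is that, once no history is involved, two hypersurfaces need only
be compared at one point, before any blow-up. Everything we compute there is a
value of a monomial valuation, and the comparison becomes a change of one
variable in a power series ring (Lemma~\ref{Change}). Gluing and equivariance
both follow from it. We have not found this algorithm, or this argument for
smooth centers, in the literature.

The other ingredients are known, and are proved again here. Maximal contact
and coefficient ideals go back to Hironaka and Giraud \cite{Gi}; we use them,
and logarithmic derivatives, in the form of \cite[\S\S3--4]{BM08}. The residual
and companion ideals, and the treatment of the monomial case, are adapted from
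\cite{Vi,EV98,Wl05}. Restricting to one exceptional hypersurface at a time,
and gluing through a disjoint union of charts, are devices of \cite{Ko}. The
stopping argument is that of \cite{EV01}.

The use of monomial valuations is suggested by the weighted algorithms
\cite{ATW,Mc,Br}; see also \cite{Sch} for a polyhedral description of the
classical invariant. Lemma~\ref{Change} is akin to the replacement lemma of the
weighted theory, and $t$ is a relative of the distinction between free and
divisorial parameters made there \cite{ABQTW,Wl26}. Those algorithms also need
no history, but their blow-ups are weighted, so they do not produce the
sequence of smooth centers required in Theorem~\ref{MainTh}.

Section~1 states the theorem. Sections~2 and~3 contain the four local lemmas,
and Section~4 the induction. Only standard facts on regular local rings and on
blow-ups are assumed.

\section{Embedded desingularization.}

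\begin{parrafo}\textbf{Conventions.}
Schemes are of finite type over a field $\mathbf{k}$ of characteristic zero.
A \emph{point} is a closed point, and closed sets carry their reduced
structure. Derivations are $\mathbf{k}$-linear; automorphisms need not be.

\emph{Coordinates} on a smooth affine scheme are functions whose differentials
form a basis of the $1$-forms. A regular system of parameters at a point gives
coordinates near it. The order $\ord_p f$ is the least order of a partial
derivative of $f$ not vanishing at $p$. Hence the order is upper
semicontinuous, and an ideal of order at least $m$ at all points of a smooth
subscheme $Y$ is contained in $I(Y)^m$.
\end{parrafo}

\begin{definition}
A \emph{pair} $(W,E)$ consists of a smooth scheme $W$ of pure dimension and an
ordered list $E=(H_1,\dots,H_r)$ of smooth hypersurfaces, possibly empty or
disconnected, with normal crossings. That is, at each point some regular
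system of parameters contains a different equation for each $H_i$ through the
point. Such a system is called \emph{adapted}, and its other members are called
\emph{free}. A closed subscheme $Y$ is \emph{permissible} if at each of its
points $I(Y)$ is generated by part of an adapted system. In other words, $Y$
is regular and has normal crossings with $E$.
\end{definition}

\begin{parrafo}\label{Blow}\textbf{Transformation of pairs.}
The \emph{transform} $(W',E')$ of $(W,E)$ with permissible center $Y$ consists
of the blow-up $W'$ along $Y$, and of the strict transforms $H'_1,\dots,H'_r$
followed by the exceptional hypersurface $H'_{r+1}$. A component of $W$
contained in $Y$ simply disappears. We write $y$ for a local equation of
$H'_{r+1}$.

Let $U$ have coordinates $z_1,\dots,z_n$ such that $Y\cap U=V(z_1,\dots,z_s)$
and each $H_i$ meeting $U$ is defined by one of them. The preimage of $U$ is
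covered by affine pieces $U_l$, $1\le l\le s$, with coordinates
\[
y=z_l,\qquad z_j/y\quad(j\le s,\ j\ne l),\qquad z_j\quad(j>s).
\]
The strict transform of $V(z_l)$ misses $U_l$. For $j\neq l$, that of $V(z_j)$
is defined by the corresponding new coordinate. In particular $(W',E')$ is a
pair.
\end{parrafo}

\begin{theorem}\label{MainTh}\textbf{Embedded desingularization.}
Let $X$ be a reduced equidimensional closed subscheme of a smooth scheme $W_0$
of pure dimension. There are transformations of pairs
\[
(W_0,E_0=\emptyset)\longleftarrow(W_1,E_1)\longleftarrow\cdots
\longleftarrow(W_r,E_r)
\]
whose composite $\Pi:W_r\to W_0$ is proper and birational, and has the
following properties, where $X_r$ is the strict transform of $X$.
\begin{description}
\item[(i)] $\Pi$ restricts to an isomorphism
$W_r\setminus\bigcup_{H\in E_r}H\cong W_0\setminus\Sing(X)$. In particular it
identifies $\Pi^{-1}(\Reg(X))\subset X_r$ with $\Reg(X)$.
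\item[(ii)] $X_r$ is regular and has normal crossings with $E_r$.
\item[(iii)] Every action of a group on $W_0$ which preserves $X$ lifts
uniquely to $W_r$. The lifted action preserves $X_r$ and each member of $E_r$.
\end{description}
\end{theorem}

The proof is completed in \ref{ProofMain}.

\section{Basic objects.}

\begin{definition}
A \emph{basic object} $B=(W,(J,b),E)$ is a pair together with a coherent ideal
$J\subset\cO_W$ and an integer $b\ge1$. We allow $J$ to vanish on components of
$W$. The \emph{singular locus} of $B$ is the closed set
\[
\Sing B=\Sing(J,b)=\{p\in W\mid\ord_pJ\ge b\}.
\]
A center $Y$ is \emph{permissible} for $B$ if it is permissible for the pair
and lies in $\Sing B$. The \emph{transform} of $B$ is then
$B'=(W',(J',b),E')$, where $J'=y^{-b}J\cO_{W'}$. Note that $\Sing B'$ lies over
$\Sing B$.
\end{definition}

\begin{parrafo}\label{Resid}\textbf{The residual ideal.}
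Suppose that $J$ vanishes on no component of $W$. For $p\in H_i$ let $a_i(p)$
be the order of $J$ along the component of $H_i$ through $p$. Then $J=MN$,
where $M$ is generated at $p$ by the monomial with exponents $a_i(p)$ in the
equations of the $H_i$, and $N$ vanishes on no component of any $H_i$. We call
$N$ the \emph{residual ideal}.

If $N$ has constant order $\nu$ along a permissible center $Y$, the residual
ideal of $J'$ is
\[
N'=y^{-\nu}N\cO_{W'}.
\]
Indeed, $J'$ and $N'$ differ by a monomial factor. The ideal $N'$ vanishes on
no component of $H'_{r+1}$, because $N$ is not contained in $I(Y)^{\nu+1}$ at
any point of $Y$. It vanishes on no component of another $H'_i$, because such a
component shares a dense open set with a component of $H_i$.
\end{parrafo}

\begin{parrafo}\label{LogDer}\textbf{Logarithmic derivatives.}
For $0\le t\le r$, a local derivation is \emph{$t$-logarithmic} if it preserves
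$I(H_i)$ for every $i>t$. Let $D_t(\fa)$ be the ideal generated by an ideal
$\fa$ and its images under these derivations, and let $D_t^m$ be the $m$-th
iterate of $D_t$.

Fix $p$, and let $S$ be the intersection of those $H_i$, $i>t$, which contain
$p$ (or $W$, if there are none). Near $p$, the $t$-logarithmic derivations
preserve $I(S)$ and induce all derivations of $S$. Therefore
\begin{equation}\label{Unit}
D_t^m(\fa)_p=\cO_{W,p}\iff\ord_p(\fa|_S)\le m.
\end{equation}
This condition implies $\ord_p\fa\le m$, and is equivalent to it for $t=r$.
\end{parrafo}

\begin{lemma}\label{Giraud}
Let $Y$ be permissible for $(W,E)$ and let $\fa\subset I(Y)^m$. For $t\le r$
and $0\le j\le m$,
\[
y^{j-m}D_t^j(\fa)\cO_{W'}\subset D_t^j(y^{-m}\fa\cO_{W'}),
\]
where the right side is formed on the pair $(W',E')$.
\end{lemma}

\begin{proof}
Since $D_t(\fa)\subset I(Y)^{m-1}$, it is enough to treat $j=1$ and iterate.
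Let $\delta$ be $t$-logarithmic on $W$. In the coordinates of \ref{Blow},
\[
(y\delta)(y)=y\,\delta(y),\quad
(y\delta)(z_i/y)=\delta(z_i)-(z_i/y)\,\delta(y),\quad
(y\delta)(z_i)=y\,\delta(z_i).
\]
So $y\delta$ is regular and $t$-logarithmic on $(W',E')$. For $f=y^mf'\in\fa$
we have $y^{1-m}f=yf'$ and $y^{1-m}\delta(f)=(y\delta)(f')+m\,\delta(y)f'$.
\end{proof}

\section{Similarity and equivariance.}

\begin{parrafo}\label{Weight}\textbf{Weightings.}
Let $p$ be a point of a pair $(W,E)$ and put $A=\widehat{\cO}_{W,p}$. A
\emph{weighting} of $A$ is given by an adapted system $z_1,\dots,z_n$ of $A$
and real weights $w_j\ge0$, with
\[
w_j\le1\quad\text{whenever $z_j$ is free.}
\]
Choose a coefficient field $\kappa$, so that $A=\kappa[[z_1,\dots,z_n]]$, and
let $v(f)$ be the least weight of a monomial occurring in $f$. This is a
valuation. The ideal $\{v\ge\lambda\}$ is generated by the monomials of weight
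at least $\lambda$, so $v$ does not depend on $\kappa$. For an ideal $\fa$,
$v(\fa)$ is the least value of $v$ on it. The description of $\{v\ge\lambda\}$
has two consequences.
\begin{description}
\item[(W1)] If another weighting $v'$ satisfies $v'(z_j)\ge w_j$ for all $j$,
then $v'\ge v$.
\item[(W2)] $v(D_0(\fa))\ge v(\fa)-1$. Indeed, a $0$-logarithmic derivation
extends to $A$, and maps the ideal $(z^\alpha)$ into the ideal generated by
$z^\alpha$ and the $z^\alpha/z_j$ with $z_j$ free and $\alpha_j>0$.
\end{description}
\end{parrafo}

\begin{definition}
Let $B$ and $\tilde B$ be basic objects with the same dimension, the same $b$,
and lists of the same length. Points $p\in\Sing B$ and
$\tilde p\in\Sing\tilde B$ are \emph{similar} if their complete local rings can
be identified, as rings, so that $H_i$ and $\tilde H_i$ have the same ideal for
every $i$, and
\[
v(J)\ge b\iff v(\tilde J)\ge b\qquad\text{for every weighting }v.
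\]
The objects are \emph{similar} if every singular point of either one is similar
to a singular point of the other.
\end{definition}

\begin{parrafo}\label{MainEx}\textbf{Main examples.}
(a) If an automorphism $\Theta$ of $W$ preserves $J$ and each $H_i$, then every
$p\in\Sing B$ is similar to $\Theta(p)$.

(b) $B$ is similar to the disjoint union of its restrictions to the members of
a finite open cover of $W$.
\end{parrafo}

\begin{lemma}\label{Read}
Let $p$ and $\tilde p$ be similar. Then $J_p=0$ if and only if
$\tilde J_{\tilde p}=0$. If these ideals are nonzero, the exponents $a_i$ and
the order $m$ of the residual ideal are the same at both points. Moreover, for
each $t$, $D_t^m(N)$ is the unit ideal at $p$ if and only if $D_t^m(\tilde N)$
is the unit ideal at $\tilde p$.
\end{lemma}

\begin{proof}
We may multiply all the weights of a weighting by any factor in $(0,1]$. Hence
$v(J)=v(\tilde J)$ as soon as one of the two is at least $b$. We apply this
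three times.

With all weights $1$, we get $\ord_pJ=\ord_{\tilde p}\tilde J$, which gives the
first claim. With weight $b$ on the equation of $H_i$ and $0$ on the other
parameters, $v(J)=b\,a_i(p)$. So the exponents agree, $MA=\tilde MA$, and the
residual orders agree.

Finally give weight $2$ to the equations of the $H_i$ with $i>t$, and weight
$1$ to the other parameters. Then $v(J)\ge b$, so
$v(N)=v(J)-v(M)=v(\tilde N)$. Now $v(N)=m$ exactly when some element of $NA$
contains a monomial of degree $m$ in the parameters of weight $1$. By
\eqref{Unit}, this says that $D_t^m(N)$ is the unit ideal at $p$.
\end{proof}

\begin{parrafo}\textbf{Lifting weightings.}
Let $x$ belong to an adapted system at $p$. On $H=V(x)$ we use the list $E|_H$
of the $H_i\cap H$, with an empty member in place of $H_i$ if $x$ is an
equation of $H_i$.

Let $u$ be a weighting of $A/(x)$. Lift its parameters to $A$, lifting an
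equation of $H_i\cap H$ to one of $H_i$. Keep their weights, and give $x$
weight $1$. We obtain a weighting $u^x$ of $A$. Two lifts of a free parameter
differ by a multiple of $x$, and two lifts of an equation differ by a unit. So,
by (W1), $u^x$ depends only on $u$ and on the ideal $(x)$.
\end{parrafo}

\begin{lemma}\label{Coeff}
Let $x,z_1,\dots,z_{n-1}$ be coordinates on $U\subset W$, such that each $H_i$
meeting $U$ is defined by one of them. Put $H=V(x)$ and
$\partial=\partial/\partial x$. Let $K\subset\cO_U$ be generated by a finite
set $\Phi$, let $c\ge1$, and define the \emph{coefficient ideal}
\[
C=\bigl\langle\,(\partial^jf|_H)^{c!/(c-j)}\ \big|\ f\in\Phi,\ 0\le j<c\,
\bigr\rangle\subset\cO_H .
\]
For every $p\in H$ and every weighting $u$ of $\widehat{\cO}_{H,p}$,
\[
u(C)\ge c!\iff u^x(K)\ge c .
\]
In particular $\Sing(C,c!)=H\cap\Sing(K,c)$.
\end{lemma}

\begin{proof}
The Taylor map $f\mapsto\sum_j(\partial^jf|_H)\,x^j/j!$ induces an isomorphism
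$A\cong\widehat{\cO}_{H,p}[[x]]$, which fixes $x$ and sends $z_i$ to $z_i|_H$.
We may use it to lift the parameters of $u$. Thus
$u^x(f)=\min_j\bigl(u(\partial^jf|_H)+j\bigr)$, and the equivalence follows.
For the last claim take all weights equal to $1$.
\end{proof}

\begin{lemma}\label{Change}
Let $x$ and $\tilde x$ be free members of two adapted systems of $A$. There is
an identification $A/(x)=A/(\tilde x)$, respecting the ideals of the $H_i$,
with the following property. If a weighting $u$ of this ring satisfies
$u^x(\tilde x)\ge1$ or $u^{\tilde x}(x)\ge1$, then $u^x=u^{\tilde x}$.
\end{lemma}

\begin{proof}
In the cotangent space choose a hyperplane which contains the equations of the
$H_i$ through $p$, but neither $x$ nor $\tilde x$. This gives
$z=(z_1,\dots,z_{n-1})$ such that $(x,z)$ and $(\tilde x,z)$ are both adapted.
With $P=\kappa[[z]]$ we have $A=P[[x]]=P[[\tilde x]]$. Identify both quotients
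with $P$, and compute $u^x$ and $u^{\tilde x}$ with lifts in $P$.

By symmetry assume $u^x(\tilde x)\ge1$. Write $\tilde x=g+\varepsilon x$, with
$g\in P$ and $\varepsilon$ a unit of $A$. Then $u(g)\ge u^x(\tilde x)\ge1$, so
$u^{\tilde x}(x)=u^{\tilde x}(\tilde x-g)\ge1$. Now (W1) gives both
$u^x\ge u^{\tilde x}$ and $u^{\tilde x}\ge u^x$.
\end{proof}

\section{The algorithm.}

The lexicographic order on $(\mathbb{N}\cup\{\infty\})^{2n+1}$ is a
well-ordering. Shorter sequences are completed with zeros.

\begin{theorem}\label{Step}
To each basic object $B$ of dimension $n$ with $\Sing B\neq\emptyset$ one can
attach a value $\mu(B)\in(\mathbb{N}\cup\{\infty\})^{2n+1}$ and a nonempty
permissible center $Y(B)$, with the following properties.
\begin{description}
\item[A] If $B$ and $\tilde B$ are similar, then $\mu(B)=\mu(\tilde B)$. If in
addition $p$ is similar to $\tilde p$, then $p\in Y(B)$ if and only if
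$\tilde p\in Y(\tilde B)$.
\item[B] The transform $B'$ with center $Y(B)$ satisfies $\Sing B'=\emptyset$
or $\mu(B')<\mu(B)$.
\end{description}
\end{theorem}

The proof, by induction on $n$, occupies \ref{Cases}--\ref{Drop}.

\begin{parrafo}\label{Cases}\textbf{The two elementary cases.}

\emph{Case 1: $J$ vanishes on some component of $W$.} Let $Y(B)$ be the union
of these components and put $\mu(B)=(\infty)$. This is the only case when
$n=0$.

\smallskip
Otherwise write $J=MN$ as in \ref{Resid}, and set
\[
\nu=\max\{\ord_pN\mid p\in\Sing B\}.
\]

\emph{Case 2: $\nu=0$.} For $p\in\Sing B$, arrange the couples $(a_i(p),i)$
with $p\in H_i$ in decreasing lexicographic order. Let $\lambda(p)$ be the
shortest initial segment whose exponents add up to at least $b$. Let $\lambda$
be the largest of these finitely many lists, and put
\[
\mu(B)=(0,\lambda),\qquad Y(B)=\{p\in\Sing B\mid\lambda(p)=\lambda\}.
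\]
Let $T$ be the set of indices in $\lambda$. Suppose that a component of
$\bigcap_{i\in T}H_i$ meets $Y(B)$. Then every point $q$ of it carries all the
couples of $\lambda$, so $q\in\Sing B$ and $\lambda(q)\ge\lambda$. Hence $Y(B)$
is a union of components of $\bigcap_{i\in T}H_i$, and is permissible.

\smallskip
By Lemma~\ref{Read}, similar objects fall under the same case, and \textbf{A}
holds in Cases 1 and 2.
\end{parrafo}

\begin{parrafo}\label{Descent}\textbf{Case 3: $\nu>0$.}
Put $K=N^b+J^\nu$ and $c=b\nu$, so that
\[
F:=\Sing(K,c)=\{p\in\Sing B\mid\ord_pN=\nu\}.
\]
Let $t\ge0$ be the least index such that $D_t^\nu(N)$ is the unit ideal at
\emph{every} point of $F$. It exists, since $t=r$ has this property. Put
\[
F^*=F\quad\text{if }t=0,\qquad F^*=F\cap H_t\quad\text{if }t>0.
\]
This closed set is nonempty, because for $t>0$ the operations $D_{t-1}$ and
$D_t$ agree away from $H_t$.

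A \emph{chart} is an affine open set $U$, with coordinates
$x,z_1,\dots,z_{n-1}$ and a finite set of generators of $K$, such that each
$H_i$ with $i\neq t$ meeting $U$ is defined by some $z_j$, and
\[
x\in D_0^{\nu-1}(N)\quad\text{if }t=0,\qquad
x\text{ defines }H_t\quad\text{if }t>0.
\]
In both cases $F^*\cap U=F\cap V(x)$, since $D_0^{\nu-1}(N)$ vanishes on $F$.

Every $p\in F^*$ lies in a chart. This is clear for $t>0$. For $t=0$, there are
$x\in D_0^{\nu-1}(N)_p\subset\fm_p$ and a $0$-logarithmic $\delta$ such that
$\delta(x)$ is a unit. As $\delta$ maps $\fm_p^2$ and the equations of the
$H_i$ through $p$ into $\fm_p$, $x$ is a free member of an adapted system.

Cover $F^*$ by finitely many charts. Each gives a basic object
\[
\bigl(V(x),(C,c!),E|_{V(x)}\bigr)
\]
of dimension $n-1$, with $C$ as in Lemma~\ref{Coeff}. Let $B\dn$ be their
disjoint union, and $\rho$ its natural map to $W$. By that lemma,
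$\Sing B\dn=\rho^{-1}(F^*)$.
\end{parrafo}

\begin{lemma}\label{Glue}
Let $B$ and $\tilde B$ be similar objects in Case 3, with any choices of
charts. They have the same $\nu$ and the same $t$. If $p\in F^*$ is similar to
$\tilde p$, then $\tilde p\in\tilde F^*$, and every point of $B\dn$ over $p$ is
similar to every point of $\tilde B\dn$ over $\tilde p$. In particular $B\dn$
and $\tilde B\dn$ are similar.
\end{lemma}

\begin{proof}
The claims on $\nu$, $t$ and $\tilde F^*$ follow from Lemma~\ref{Read}.
Identify the complete local rings at $p$ and $\tilde p$ with one ring $A$. Call
a weighting $v$ of $A$ \emph{good} if $v(K)\ge c$, that is, if
\[
v(J)\ge b\quad\text{and}\quad v(J)\ge v(M)+\nu .
\]
By the proof of Lemma~\ref{Read}, this is equivalent to $v(\tilde K)\ge c$.

Let $x$ and $\tilde x$ be the first coordinates of charts at $p$ and
$\tilde p$. By Lemma~\ref{Coeff}, we need to identify $A/(x)$ with
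$A/(\tilde x)$, respecting the $H_i$, so that $u^x$ is good if and only if
$u^{\tilde x}$ is. If $t>0$, then $(x)=(\tilde x)$ and there is nothing to
prove. If $t=0$, then by (W2) every good $v$ satisfies
\[
v(x)\ge v(N)-(\nu-1)\ge1,
\]
and likewise $v(\tilde x)\ge1$. So, under the identification of
Lemma~\ref{Change}, $u^x=u^{\tilde x}$ as soon as one of the two is good.
\end{proof}

\begin{parrafo}\label{Center}\textbf{The center in Case 3.}
Define
\[
\mu(B)=\bigl(\nu,\,t,\,\mu(B\dn)\bigr),\qquad Y(B)=\rho\bigl(Y(B\dn)\bigr).
\]
Apply Lemma~\ref{Glue} with $\tilde B=B$, and \textbf{A} in dimension $n-1$. We
find that $\mu(B)$ and $Y(B)$ do not depend on the charts, and that
\begin{equation}\label{Sat}
Y(B\dn)=\rho^{-1}(Y(B)).
\end{equation}
The same argument with an arbitrary similar $\tilde B$ proves \textbf{A}.

By \eqref{Sat}, the part of $Y(B)$ in a chart is a permissible closed subscheme
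of $V(x)$. The charts cover the closed set $F^*\supset Y(B)$, so $Y(B)$ is
closed in $W$. At a point of $Y(B)$, take an adapted system on $V(x)$ part of
which defines $Y(B)$. Lift it to $W$, equations to equations, and adjoin $x$.
This shows that $Y(B)$ is permissible. It also gives a chart at that point in
which
\begin{equation}\label{Adapt}
Y(B)\cap U=V(x,z_1,\dots,z_s)\qquad(s\ge0).
\end{equation}
\end{parrafo}

\begin{parrafo}\label{Drop}\textbf{Proof of B.}
Write $Y=Y(B)$, assume $\Sing B'\neq\emptyset$, and mark the data of $B'$ with
a prime. The ideal $J'$ vanishes on no component of $W'$, which settles Case 1.

\smallskip
\emph{Case 2.} Here $N'=N\cO_{W'}$, so $\nu'=0$. The exponent of $H'_{r+1}$ is
the sum of the exponents in $\lambda$, minus $b$. It is smaller than every
exponent in $\lambda$, because the sum without the last and smallest one is
less than $b$.

Let $p'\in\Sing B'$ lie over $p\in Y$. The couples at $p'$ are the new one and
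some of those at $p$. By \ref{Blow}, at least one couple of $\lambda$ is
missing. The first missing one is replaced in $\lambda(p')$ by a smaller
couple, so $\lambda(p')<\lambda$. Over $p\notin Y$ we have
$\lambda(p')=\lambda(p)<\lambda$.

\smallskip
\emph{Case 3.} Since $Y\subset F$, we have $N'=y^{-\nu}N\cO_{W'}$ by
\ref{Resid}. By Lemma~\ref{Giraud} with $j=m=\nu$, $D_t^\nu(N')$ is the unit
ideal at all points over $F$. At the other points of $\Sing B'$ the residual
order is unchanged, and is less than $\nu$. Hence $\nu'\le\nu$; and if
$\nu'=\nu$, then $F'$ lies over $F$ and $t'\le t$.

We may therefore assume $(\nu',t')=(\nu,t)$. Then $K'=y^{-c}K\cO_{W'}$, and
$F'^*$ lies over $F^*$. Form $B\dn$ with charts which either miss $Y$ or
satisfy \eqref{Adapt}. Those which miss $Y$ are also charts for $B'$. The
preimage of any other chart is covered by the piece $U_0$ where $y=x$, and by
the pieces $U_l$, $1\le l\le s$, where $y=z_l$.

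If $t=0$, Lemma~\ref{Giraud} gives $x/y\in D_0^{\nu-1}(N')$ on each piece. If
$t>0$, then $x/y$ defines $H'_t$ on each piece. In both cases $F'^*$ misses
$U_0$, where $x/y=1$. Also in both cases, each $U_l$ with $l\ge1$ is a chart
for $B'$, with the coordinates of \ref{Blow}, first coordinate $x'=x/y$, and
generators $f/y^c$ for $f\in\Phi$. We form $(B')\dn$ with these charts.

On $U_l$ we have $\partial/\partial x'=y\partial$ and $\partial y=0$, so
\[
\Bigl(\frac{\partial}{\partial x'}\Bigr)^{j}\frac{f}{y^c}
=\frac{\partial^jf}{y^{c-j}} .
\]
Thus the new coefficient ideal is $y^{-c!}C$. The hypersurfaces
$V(x')\subset U_l$ are the affine pieces of the blow-up of $V(x)$ along
$Y\cap U$, and their lists are the transforms of $E|_{V(x)}$. By \eqref{Sat},
$(B')\dn$ is therefore the disjoint union of the restrictions, to an open
cover, of the transform $(B\dn)'$ of $B\dn$ with center $Y(B\dn)$. Now
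\ref{MainEx}(b), with \textbf{A} and \textbf{B} in dimension $n-1$, gives
\[
\mu\bigl((B')\dn\bigr)=\mu\bigl((B\dn)'\bigr)<\mu(B\dn).
\]
Hence $\mu(B')<\mu(B)$, and Theorem~\ref{Step} is proved.\qed
\end{parrafo}

\begin{parrafo}\textbf{Example.}
In the plane take $J=(w-z^2)$, $b=1$ and $E=(V(w))$. The parabola is tangent to
$H_1$, so $t=1$ and $\mu=(1,1,2,0,\infty)$. Blowing up the origin gives
$\mu=(1,1,0,1,2)$, and the next center is the point $H_1\cap H_2$. After that
the curve is transversal to the list, so $t=0$ and $\mu=(1,0,\infty)$. The
center is now the curve itself.
\end{parrafo}

It remains to see when the algorithm reaches the regular points of $X$. Write
$\iota_e=(1,0,\dots,1,0,\infty)$, with $e$ copies of $(1,0)$.

\begin{lemma}\label{Regular}
Let $b=1$. Suppose that $p\in\Sing B$ lies on no $H_i$, and that $J_p$ is
generated by $e$ members of a regular system of parameters. Then
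$\mu(B)\ge\iota_e$, with equality if and only if $p\in Y(B)$.
\end{lemma}

\begin{proof}
If $e=0$, we are in Case 1 and $p\in Y(B)$. Let $e>0$. In Case 1,
$\mu(B)>\iota_e$ and $p\notin Y(B)$. Otherwise $N_p=J_p$ has order $1$, so we
are in Case 3. If $(\nu,t)\ne(1,0)$, then $\mu(B)>\iota_e$ and $p\notin F^*$.
If $(\nu,t)=(1,0)$, then $p\in F^*$, $K=N$ and $c=1$. In a chart at $p$ we have
$x\in N$ and $C=N|_{V(x)}$. So the points of $B\dn$ over $p$ satisfy the
hypothesis with $e-1$, and we conclude by induction on $e$.
\end{proof}

\begin{parrafo}\label{ProofMain}\textbf{Proof of Theorem~\ref{MainTh}.}
We may assume $X\neq\emptyset$. Let $e$ be its codimension, and put
$U=W_0\setminus\Sing(X)$. The set $X\cap U=\Reg(X)$ is dense in $X$. Start from
\[
B_0=(W_0,(I(X),1),\emptyset).
\]

Suppose that $B_i$ has been obtained with centers lying over $\Sing(X)$. Then
$U$ is an open set of $W_i$ which meets no member of $E_i$, and
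$U\cap\Sing B_i=\Reg(X)$. Lemma~\ref{Regular} applies at every point of
$\Reg(X)$, so $\mu(B_i)\ge\iota_e$. If the inequality is strict, $Y(B_i)$
misses $U$, and we let $B_{i+1}$ be the transform with this center. By
\textbf{B} and well-ordering, we arrive at an index $r$ with
$\mu(B_r)=\iota_e$. We stop there.

By Lemma~\ref{Regular}, $Y(B_r)\cap U=\Reg(X)$. So $X_r$, which is the closure
of $\Reg(X)$ in $W_r$, is a union of components of the permissible center
$Y(B_r)$. This proves (ii).

The morphism $\Pi$ is an isomorphism over $U$, and the members of $E_r$ lie
over $\Sing(X)$. Conversely, let $q\in W_r$ lie on no member of $E_r$. Then
$\Pi$ is a local isomorphism at $q$ which identifies the regular scheme $X_r$
with $X$, so $\Pi(q)\notin\Sing(X)$. This proves (i). It also shows that
$\Pi^{-1}(U)$ is dense in $W_r$, so that the proper morphism $\Pi$ is
birational.

Finally, let $\Theta$ be an automorphism of $W_i$ which preserves the ideal of
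$B_i$ and each member of $E_i$. By \ref{MainEx}(a) and \textbf{A}, it preserves
$Y(B_i)$. So it lifts to the blow-up $W_{i+1}$, where it preserves the ideal of
$B_{i+1}$ and each member of $E_{i+1}$. Thus every automorphism of $W_0$
preserving $X$ lifts to $(W_r,E_r)$. The lift preserves $\Reg(X)$, hence $X_r$.
It is unique, because $\Pi$ is separated and is an isomorphism on a dense open
set of the reduced scheme $W_r$. By uniqueness, the lifts of the elements of a
group form an action. This proves (iii).\qed
\end{parrafo}

\begin{parrafo}\textbf{Remarks.}
Iterating Theorem~\ref{Step} until the singular locus is empty resolves any
basic object. For $b=1$ and an ideal vanishing on no component, this is
equivariant principalization: the total transform of the ideal is then a
monomial in the exceptional hypersurfaces.

The index $t$ is chosen for all of $F$ at once, so $\mu(B)$ is not defined as
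the maximum of a function on points. Unlike the algorithms of
\cite{Wl05,Ko,BM08}, ours is therefore not claimed to commute with restriction
to open sets. That property is no part of Theorem~\ref{MainTh}, and
Lemma~\ref{Regular} takes its place in the proof.
\end{parrafo}

\end{document}
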